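\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathfrak{L}}

\begin{document}

\title[Karcher equations \& a Riccati contraction]{Generalized Karcher equations and a single Riccati contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A64, Secondary 47A63, 47H10}
\keywords{operator monotone function, Karcher mean, Riccati equation, Thompson metric}

\begin{abstract}
We give a short proof of P\'alfia's theorem that the generalized Karcher equation of a boundedly supported probability measure has exactly one positive definite solution, and that this solution is monotone in the measure. Splitting the kernel of L\"owner's integral formula into two terms puts the equation in the form $XW(X)X=V(X)$, where $V$ is increasing and $W$ is decreasing. The geometric mean of $W(X)^{-1}$ and $V(X)$ is an order preserving strict contraction on every large order interval, so one application of Banach's fixed point theorem gives the result. The proof needs no approximating means, implicit function theorem or differential equation, and it provides an explicit iteration that converges geometrically in norm. In finite dimensions we also recover the characterization of the solution as the minimizer of an averaged log-determinant divergence, without using geodesic convexity.
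\end{abstract}

\maketitle

\section{Introduction}

Let $\PP$ be the cone of bounded positive invertible operators on a Hilbert space $E$ of arbitrary dimension, with the norm topology and the usual operator order. The Karcher mean of $A_1,\dots,A_k\in\PP$ with positive weights $w_1,\dots,w_k$ is the solution $X\in\PP$ of
\[
\sum_{i=1}^k w_i\log(X^{-1/2}A_iX^{-1/2})=0.
\]
For matrices it was introduced as a Riemannian center of mass \cite{moakher,bhatiaholbrook}, and its monotonicity in the $A_i$ was first proved by Lawson and Lim \cite{lawsonlim11}. Lim and P\'alfia \cite{limpalfia} then obtained it as a limit of power means, and Lawson and Lim \cite{lawsonlim14} carried this construction over to infinite dimensions.

P\'alfia \cite{palfia} replaced the logarithm by arbitrary operator monotone functions and the sum by an integral. Let $\LL$ be the set of operator monotone functions $f:(0,\infty)\to\mathbb{R}$ with $f(1)=0$ and $f'(1)=1$. We write $\mathscr{P}(\LL\times\PP)$ for the Borel probability measures on $\LL\times\PP$ with bounded support, that is, those concentrated on $\LL\times[aI,bI]$ for some $0<a<b$. Here $[aI,bI]=\{A:aI\le A\le bI\}$. The main result of \cite{palfia} is the following.

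\begin{theorem}[{\cite[Theorem 1.1]{palfia}}]\label{main1}
For every $\mu\in\mathscr{P}(\LL\times\PP)$ the generalized Karcher equation
\begin{equation}\label{GKE}
\int_{\LL\times\PP}f(X^{-1/2}AX^{-1/2})\,d\mu(f,A)=0
\end{equation}
has a unique solution $\Lambda(\mu)$ in $\PP$. If $\mu_1\le\mu_2$ in the sense of Definition~\ref{D:order}, then $\Lambda(\mu_1)\le\Lambda(\mu_2)$.
\end{theorem}

The proof in \cite{palfia} constructs a one parameter family of auxiliary means by contraction arguments and finds a solution as their strong limit. Uniqueness then requires the implicit function theorem and a second fixed point problem. Hiai and Lim \cite{hiailim} gave a monotone iteration argument that applies to \eqref{GKE} when $f$ is fixed and bounded below, which excludes the logarithm. L\'eka and P\'alfia \cite{lekapalfia} obtained the solution as the equilibrium of an order preserving differential equation, using contraction theory for flows in the Thompson metric; see also \cite[Section 4]{lekapalfia2}. Their approach admits some measures of unbounded support, which we do not consider.

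Our proof rests on one identity. By L\"owner's theorem every $f\in\LL$ is an average of the functions
\begin{equation}\label{split}
\ell_s(x):=\frac{x-1}{(1-s)x+s}=\frac{1}{(1-s)+sx^{-1}}-\frac{1}{s+(1-s)x},\qquad 0\le s\le 1.
\end{equation}
Averaging the two terms on the right separately turns \eqref{GKE} into
\[
XW(X)X=V(X),
\]
where $V$ is an average of harmonic means and $W$ is an average of inverses of arithmetic means. Solving for the two outer factors $X$ gives a map whose fixed points are exactly the solutions of \eqref{GKE}. A direct estimate shows that this map preserves order and is a strict contraction. Besides L\"owner's formula and Banach's theorem, the argument uses only the completeness of the Thompson metric, the monotonicity of the square root, and the fact that inversion reverses order.

The second main result of \cite{palfia} concerns matrices. Write $X\#_uA=X^{1/2}(X^{-1/2}AX^{-1/2})^uX^{1/2}$ for the weighted geometric mean, and consider the log-determinant divergences \cite{chebbi}
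\[
LD^s(X,A)=\frac{1}{s(1-s)}\tr\bigl\{\log((1-s)A+sX)-\log(X\#_{1-s}A)\bigr\},
\]
extended by continuity to $s=0,1$. As in \cite[Section 5]{palfia}, $\mathscr{P}([0,1]\times\PP)$ denotes the Borel probability measures on $[0,1]\times\PP$ with bounded support. We regard it as a subset of $\mathscr{P}(\LL\times\PP)$ through $s\mapsto\ell_s$.

\begin{theorem}[{\cite[Theorem 1.2]{palfia}}]\label{main2}
Let $\dim E<\infty$ and $\mu\in\mathscr{P}([0,1]\times\PP)$. Then
\[
\Phi(X):=\int_{[0,1]\times\PP}LD^s(X,A)\,d\mu(s,A)
\]
has a unique minimizer in $\PP$. This minimizer is the unique solution of
\begin{equation}\label{crit}
\int_{[0,1]\times\PP}X^{1/2}\ell_s(X^{-1/2}AX^{-1/2})X^{1/2}\,d\mu(s,A)=0,
\end{equation}
and the left side of \eqref{crit} is minus the gradient of $\Phi$ for the Riemannian metric $\langle G,H\rangle_X=\tr(X^{-1}GX^{-1}H)$.
\end{theorem}

Several ingredients of our argument have precedents. The use of monotone Thompson contractions for Karcher equations comes from \cite{limpalfia,lawsonlim14,palfia}, and the reduction to the kernels $\ell_s$ is taken from \cite{palfia}. Our main estimate is a variant of the known fact that adding a positive operator contracts the Thompson metric on bounded sets \cite{lawsonlim12}. The closest precedent for our map is Zhang's algorithm \cite{zhang} for the Karcher mean of matrices, which also solves a Riccati equation at each step. Its coefficients are different, and its convergence is proved by descent, compactness and the known uniqueness of the minimizer. Deducing monotonicity from a comparison principle follows \cite{hiailim}. For finite sums with a fixed $f$, the comparison principle of Theorem~\ref{T:fixed}(2) was derived from P\'alfia's theorem by Yamazaki \cite{yamazaki}. What appears to be new is the use of the splitting \eqref{split}, which makes the equation itself a monotone contraction problem.

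Section 2 derives the Riccati form of \eqref{GKE}, and Section 3 proves the contraction estimate. Theorem~\ref{main1} follows in Section 4 and Theorem~\ref{main2} in Section 5. No result of \cite{palfia} is used in the proofs.

\section{Integral representation and the Riccati form}

We first fix the conventions. The set $\LL$ carries the topology of pointwise convergence, so Borel measures for any finer topology are also covered. Operator valued integrals are weak, as in \cite{palfia}: $\langle(\int G)u,v\rangle=\int\langle Gu,v\rangle$ for $u,v\in E$. Such integrals preserve order and commute with multiplication by a fixed operator on either side.

\begin{definition}[Order for measures]\label{D:order}
For $\mu_1,\mu_2\in\mathscr{P}(\LL\times\PP)$ we write $\mu_1\le\mu_2$ if they are the laws of measurable maps $(f_1,A_1)$ and $(f_2,A_2)$ on a common probability space such that $f_1\le f_2$ on $(0,\infty)$ and $A_1\le A_2$ at every sample point.
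\end{definition}

The order in \cite[Section 5]{palfia} is the special case $f_1=f_2=\ell_s$, with $s$ random.

L\"owner's theorem \cite[Section V.4]{bhatia} says that for a nonconstant operator monotone function $g$ on $(-1,1)$ there is a unique probability measure $\eta$ on $[-1,1]$ with
\[
g(y)=g(0)+g'(0)\int_{[-1,1]}\frac{y}{1-\lambda y}\,d\eta(\lambda).
\]
Apply this to $g(y)=f\bigl(\frac{1+y}{1-y}\bigr)$ and put $s=(1+\lambda)/2$. We find that each $f\in\LL$ has the form
\begin{equation}\label{loewner}
f(x)=\int_{[0,1]}\ell_s(x)\,d\nu_f(s)
\end{equation}
for a unique probability measure $\nu_f$ on $[0,1]$. Conversely, every such average lies in $\LL$, by \eqref{split}.

Thus $\nu_f\mapsto f$ is a continuous bijection from the weakly compact set of probability measures on $[0,1]$ onto the Hausdorff space $\LL$. Its inverse is therefore continuous, and in particular $f\mapsto\nu_f$ is a probability kernel. Hence each $\mu\in\mathscr{P}(\LL\times\PP)$ determines a measure $\hat\mu\in\mathscr{P}([0,1]\times\PP)$. We denote integration against $\hat\mu$ by $\EE$:
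\[
\EE[G(s,A)]=\int_{\LL\times\PP}\int_{[0,1]}G(s,A)\,d\nu_f(s)\,d\mu(f,A).
\]

For $X\in\PP$ define
\begin{align*}
F_\mu(X)&=\int_{\LL\times\PP}X^{1/2}f(X^{-1/2}AX^{-1/2})X^{1/2}\,d\mu(f,A),\\
V(X)&=\EE\bigl[((1-s)X^{-1}+sA^{-1})^{-1}\bigr],\\
W(X)&=\EE\bigl[(sX+(1-s)A)^{-1}\bigr].
\end{align*}
Equation \eqref{GKE} is equivalent to $F_\mu(X)=0$.

Call $J=[aI,bI]$, with $0<a<b$, \emph{admissible} if $\mu$ is concentrated on $\LL\times J$. Every finite subset of $\PP$ lies in an admissible interval. For admissible $J$ and $X\in J$ we have
\begin{equation}\label{bounds}
aI\le V(X)\le bI,\qquad b^{-1}I\le W(X)\le a^{-1}I,
\end{equation}
because the integrands satisfy these bounds. So $V$ and $W$ map $\PP$ into $\PP$.

\begin{lemma}\label{L:riccati}
For all $X\in\PP$ we have $F_\mu(X)=V(X)-XW(X)X$.
\end{lemma}

\begin{proof}
Evaluate \eqref{split} at $X^{-1/2}AX^{-1/2}$ and multiply by $X^{1/2}$ on both sides. This gives
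\[
X^{1/2}\ell_s(X^{-1/2}AX^{-1/2})X^{1/2}
=((1-s)X^{-1}+sA^{-1})^{-1}-X(sX+(1-s)A)^{-1}X.
\]
Now apply $\EE$ and use \eqref{loewner}.
\end{proof}

\section{Contraction property of the Riccati map}

\begin{definition}[Riccati map]
For $X\in\PP$ let $T(X)=W(X)^{-1}\#_{1/2}V(X)$, that is,
\[
T(X)=W(X)^{-1/2}\bigl(W(X)^{1/2}V(X)W(X)^{1/2}\bigr)^{1/2}W(X)^{-1/2}\in\PP.
\]
\end{definition}

Multiplying out gives
\begin{equation}\label{TWT}
T(X)W(X)T(X)=V(X).
\end{equation}
We use this identity together with the following standard cancellation rule.

\begin{lemma}\label{L:cancel}
If $B,Y,Z\in\PP$ and $YBY\le ZBZ$, then $Y\le Z$.
\end{lemma}

\begin{proof}
The hypothesis gives $(B^{1/2}YB^{1/2})^2\le(B^{1/2}ZB^{1/2})^2$, and the square root is operator monotone.
\end{proof}

Recall the Thompson metric $d_\infty(X,Y)=\|\log(X^{-1/2}YX^{-1/2})\|$. It is the least $r\ge0$ such that $e^{-r}X\le Y$ and $e^{-r}Y\le X$. It is a complete metric on $\PP$ and induces the norm topology \cite{thompson}. In particular the closed set $[aI,bI]$ is complete.

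\begin{proposition}\label{P:contr}
Let $J=[aI,bI]$ be admissible, and put $\kappa=a/b$ and $q=1-\kappa^3/2$. Then $T$ maps $J$ into $J$, preserves order on $J$, and satisfies
\[
d_\infty(T(X),T(Y))\le q\,d_\infty(X,Y)\qquad(X,Y\in J).
\]
\end{proposition}

\begin{proof}
For $X\in J$, \eqref{bounds} gives $a^2W(X)\le V(X)\le b^2W(X)$. Hence $aI\le T(X)\le bI$ by \eqref{TWT} and Lemma~\ref{L:cancel}.

It remains to prove that, for $X,Y\in J$ and $\kappa\le t\le1$,
\begin{equation}\label{key}
tX\le Y\quad\Longrightarrow\quad t^qT(X)\le T(Y).
\end{equation}
Indeed, the case $t=1$ is order preservation. Taking $t=e^{-d_\infty(X,Y)}\ge\kappa$, and also interchanging $X$ and $Y$, gives the contraction estimate.

Assume $tX\le Y$, and put $\varepsilon=\kappa^2(1-t)$ and $m=\EE[s]$. For $s\in[0,1]$ and $A\in J$ let
\[
M=sY+(1-s)A\in J,\qquad u=(1-s)(1-t)\kappa\in[0,1).
\]
Since $A\ge\kappa M$,
\[
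t\,(sX+(1-s)A)\le M-(1-s)(1-t)A\le(1-u)M.
\]
Invert this, and use $(1-u)^{-1}\ge1+u$ and $M^{-1}\ge b^{-1}I\ge\kappa W(Y)$, to get
\[
t^{-1}(sX+(1-s)A)^{-1}\ge M^{-1}+uM^{-1}\ge M^{-1}+(1-s)\varepsilon\,W(Y).
\]
As $\EE[M^{-1}]=W(Y)$, integration yields
\begin{equation}\label{West}
W(X)\ge\alpha W(Y),\qquad \alpha:=t\,(1+(1-m)\varepsilon).
\end{equation}

Now replace $(s,A,X,Y)$ by $(1-s,A^{-1},Y^{-1},X^{-1})$ in this computation. The hypothesis is preserved, since $tY^{-1}\le X^{-1}$, and the interval $[b^{-1}I,a^{-1}I]$ has the same ratio $\kappa$. The substitution turns $W(X)$, $W(Y)$, $m$ into $V(Y)$, $V(X)$, $1-m$. Therefore
\begin{equation}\label{Vest}
V(Y)\ge\beta V(X),\qquad \beta:=t\,(1+m\varepsilon).
\end{equation}

By \eqref{TWT}, \eqref{West} and \eqref{Vest},
\[
\alpha\beta\,T(X)W(Y)T(X)\le\beta V(X)\le V(Y)=T(Y)W(Y)T(Y).
\]
So $\sqrt{\alpha\beta}\,T(X)\le T(Y)$ by Lemma~\ref{L:cancel}. Finally, $t\ge\kappa$ and the concavity of $r\mapsto r^{\kappa^3}$ give
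\[
\alpha\beta\ge t^2(1+\varepsilon)\ge t^2\bigl(1+\kappa^3(t^{-1}-1)\bigr)\ge t^{2-\kappa^3}=t^{2q}.
\]
This proves \eqref{key}.
\end{proof}

\begin{remark}
Neither estimate would suffice alone, since \eqref{West} gains nothing when $m=1$ and \eqref{Vest} gains nothing when $m=0$. The two gains add up to $\varepsilon$ for every $m$. This is why no restriction on the functions $f$ is needed.
\end{remark}

\section{Solution of the generalized Karcher equation}

\begin{theorem}\label{T:fixed}
Let $\mu\in\mathscr{P}(\LL\times\PP)$.
\begin{enumerate}
\item The equation $F_\mu(X)=0$ has a unique solution $\Lambda(\mu)$ in $\PP$, and $T^n(X)\to\Lambda(\mu)$ in norm for every $X\in\PP$.
\item If $F_\mu(X)\ge0$ then $X\le\Lambda(\mu)$, and if $F_\mu(X)\le0$ then $X\ge\Lambda(\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{L:riccati} and \eqref{TWT},
\[
F_\mu(X)=T(X)W(X)T(X)-XW(X)X.
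\]
By Lemma~\ref{L:cancel}, $F_\mu(X)\ge0$ implies $X\le T(X)$, and $F_\mu(X)\le0$ implies $X\ge T(X)$. It follows that the zeros of $F_\mu$ are exactly the fixed points of $T$.

(1) By Proposition~\ref{P:contr} and Banach's theorem, each admissible interval contains exactly one fixed point of $T$, and every orbit in the interval converges to it. The claim follows, because $T$ does not depend on the interval and any two points of $\PP$ lie in a common admissible interval.

(2) If $F_\mu(X)\ge0$, then $X\le T(X)$. Since $T$ preserves order, $X\le T^n(X)$ for all $n$, and so $X\le\Lambda(\mu)$. The other case is the same with the inequalities reversed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Existence and uniqueness are Theorem~\ref{T:fixed}(1). Let $\mu_1\le\mu_2$, with $(f_i,A_i)$ as in Definition~\ref{D:order}, and put $X=\Lambda(\mu_1)$. At every sample point,
\[
f_1(X^{-1/2}A_1X^{-1/2})\le f_1(X^{-1/2}A_2X^{-1/2})\le f_2(X^{-1/2}A_2X^{-1/2}).
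\]
Integrating gives $0=F_{\mu_1}(X)\le F_{\mu_2}(X)$. Hence $X\le\Lambda(\mu_2)$ by Theorem~\ref{T:fixed}(2).
\end{proof}

\begin{remark}
We have $F_\mu=F_{\hat\mu}$ by \eqref{loewner}, and so $\Lambda(\mu)=\Lambda(\hat\mu)$. Thus $\Lambda(\mu_1)\le\Lambda(\mu_2)$ also holds if the order is imposed only on the measures $\hat\mu_1,\hat\mu_2$ on $[0,1]\times\PP$, which is the space on which \cite{palfia} defines it.
\end{remark}

\begin{example}
For $f=\log$ the measure $\nu_f$ is Lebesgue measure. For the Karcher mean of $A_1,\dots,A_k$, with weights summing to one, we therefore have
\begin{align*}
V(X)&=\sum_{i=1}^kw_i\int_0^1((1-s)X^{-1}+sA_i^{-1})^{-1}\,ds,\\
W(X)&=\sum_{i=1}^kw_i\int_0^1(sX+(1-s)A_i)^{-1}\,ds.
\end{align*}
The Karcher mean is the limit of $X_{n+1}=W(X_n)^{-1}\#_{1/2}V(X_n)$ for any $X_0\in\PP$.
\end{example}

\section{Log-determinant divergences}

In this section $\dim E<\infty$. Since the critical point equation is now known to have only one solution, it suffices to compute a gradient and show that a minimizer exists.

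\begin{proof}[Proof of Theorem~\ref{main2}]
Put $C=X^{-1/2}AX^{-1/2}$. For $0<s<1$,
\begin{equation}\label{LD}
\begin{split}
LD^s(X,A)&=\frac{\log\det((1-s)A+sX)-s\log\det X-(1-s)\log\det A}{s(1-s)}\\
&=\tr\phi_s(C),
\end{split}
\end{equation}
where
\[
\phi_s(x):=\int_1^x\ell_s(y)\,\frac{dy}{y}=\frac{\log((1-s)x+s)-(1-s)\log x}{s(1-s)}.
\]
By \eqref{LD}, the derivative of $LD^s(\cdot,A)$ at $X$ in a self-adjoint direction $H$ is
\[
\frac{\tr\{[((1-s)A+sX)^{-1}-X^{-1}]H\}}{1-s}
=-\tr\{X^{-1/2}\ell_s(C)X^{-1/2}H\}.
\]
Both the right side and $\tr\phi_s(C)$ extend continuously to all $(s,X,A)$ in $[0,1]\times\PP\times\PP$. Hence $LD^s(X,A)=\tr\phi_s(C)$, with the derivative just found, also for $s=0,1$. As $\mu$ has compact support, we may differentiate under the integral. The derivative of $\Phi$ at $X$ is then $-\langle F_\mu(X),H\rangle_X$. This identifies \eqref{crit} as the critical point equation, and by Theorem~\ref{main1} the only critical point of $\Phi$ is $\Lambda(\mu)$.

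The function $\ell_s(y)$ is nondecreasing in $s$, so $1-y^{-1}\le\ell_s(y)\le y-1$. Integrating the lower bound when $x\ge1$ and the upper bound when $x\le1$ gives
\[
\phi_s(x)\ge\max\{0,\,|\log x|-1\}.
\]
Therefore $LD^s(X,A)\ge d_\infty(X,A)-1$, and $\Phi(X)\ge d_\infty(X,I)-c$ for a constant $c$. So $\Phi$ has compact sublevel sets and attains its minimum. Every minimizer is a critical point, and hence equals $\Lambda(\mu)$.
\end{proof}

\section{Conclusion}

By uniqueness, the operator $\Lambda(\mu)$ constructed here is the lambda operator mean of \cite{palfia}. Proposition~\ref{P:contr} also gives a rate of convergence. If $[aI,bI]$ is admissible and contains $X$, then
\[
d_\infty(T^n(X),\Lambda(\mu))\le\Bigl(1-\frac{a^3}{2b^3}\Bigr)^n\log\frac ba,
\]
independently of the dimension and of the functions $f$. We have not tried to optimize this rate.

\begin{remark}
Suppose that $\mu$ is concentrated on $\LL\times\{A_1,\dots,A_k\}$. Then the integrals defining $V$ and $W$ converge in norm, so every $T^n(I)$ lies in the unital $C^*$-algebra generated by the $A_i$. Hence so does the norm limit $\Lambda(\mu)$. For $f=\log$ this was proved by other methods in \cite{limpalfiaL1,lawson}.
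\end{remark}

\end{document}
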